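\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}

\begin{document}

\title{A short proof of the primeness criterion for Iwasawa algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardakov and Brown proved that the completed group algebra of a compact
$p$-adic analytic group over $\Fp$ is prime exactly when the group has no
non-trivial finite normal subgroup. We deduce this from Lazard's theorem for
uniform groups by counting conjugation orbits in finite quotients. The
argument treats all primes alike, and uses neither rings of fractions nor the
structure theory of crossed products.
\end{abstract}
\maketitle

\section{Introduction}

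\subsection{}\label{start}
Let $p$ be a prime and let $G$ be a compact $p$-adic analytic group. The
\emph{Iwasawa algebras} of $G$ are
\[
\Omega_G=\varprojlim \Fp[G/U]\qquad\text{and}\qquad
\Lambda_G=\varprojlim \Zp[G/U],
\]
with $U$ running through the open normal subgroups of $G$. By the work of
Lazard \cite{L}, $G$ has an open normal \emph{uniform} pro-$p$ subgroup $N$,
and $\Omega_N$ is a domain. The ring $\Omega_G$ is a crossed product of
$\Omega_N$ by the finite group $G/N$. However, $p$ usually divides $|G/N|$, so
it is not evident when $\Omega_G$ is prime, or even semiprime.

\subsection{Primeness and semiprimeness}\label{results}
Write $\Delta^+(G)$ for the largest finite normal subgroup of $G$. It exists
because $N$ is torsion free, so that finite subgroups of $G$ have order at most
$|G/N|$. Our aim is a new proof of the following theorem of Ardakov and Brown
\cite[Theorem A]{AB}, the counterpart of Connell's theorem on ordinary group
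algebras.

\begin{thma}
For a compact $p$-adic analytic group $G$, the ring $\Omega_G$ is prime if and
only if $\Delta^+(G)=1$.
\end{thma}

The whole proof is in (\ref{centraliser})--(\ref{proofA}). Theorem A is the
source of the results of \cite{AB} on semiprimeness and zero divisors. For
completeness we also derive from it the criterion for $\Lambda_G$ to be prime,
in (\ref{lambda}), and the next result, which is \cite[Theorem B]{AB}.

\begin{thmb}
For a compact $p$-adic analytic group $G$ with Sylow pro-$p$ subgroup $P$,
these conditions are equivalent:
\begin{enumerate}[{(}i{)}]
\item $\Omega_G$ is semiprime;
\item $\Omega_P$ is semiprime;
\item $\Omega_P$ is prime;
\item $\Delta^+(P)=1$;
\item $p$ does not divide $|\Delta^+(G)|$.
\end{enumerate}
\end{thmb}

The localisation theorems of \cite{AB} rest on a separate argument and are not
considered here.

\subsection{Earlier work}\label{earlier}
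The proof in \cite{AB} has two stages. The first uses degree estimates in
$\Omega_N$, with an additional calculation for $p=2$. These show that an element
of $G$ inducing an inner automorphism of the skew field of fractions of
$\Omega_N$ must lie in $E=C_G(N/N^p)$, or in $E=C_G(N/N^4)$ if $p=2$. This
settles the case $E=N$. The second stage reduces to that case. It uses the
linearity of $\operatorname{Aut}(N)$ and three theorems on crossed products
\cite[Proposition 16.4, Theorems 17.5 and 18.10]{Pas}, which replace $G/N$ by
its Sylow subgroups and then by its elementary abelian $p$-subgroups.

Theorem A was extended to finite coefficient fields in
\cite[Theorem 9.2]{AW}, and the minimal primes for arbitrary $G$ were studied in
\cite{Ard2} and \cite{Woods}. We are not aware of an essentially different proof
in the literature.

\subsection{The method}\label{method}
The second stage above is needed because $E$ can be larger than $N$. We work
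instead with $M=C_G(N/N^{p^k})$ for large $k$. For a suitable choice of $N$ this
group is \emph{contained} in $N$, so $\Omega_M$ is automatically a domain. Taking
$p$-power maps shows that $M$ is also the centraliser of $p$-sections of $G$
arbitrarily close to $1$. An orbit count then shows that every non-zero ideal of
$\Omega_G$ meets $\Omega_M$. This one step replaces both stages.

The individual devices are not new. Choosing an element of minimal support is
the classical way to study ideals in skew group rings; see \cite{FM}. It leads to
the identity (\ref{identity}) below, whose analogue is the starting point of
\cite[Proposition 2.1]{AB}. The orbit count is the one behind the Brauer
homomorphism, and Ardakov \cite{Ard1} used such a count to find the centre of the
completed group algebra of a pro-$p$ group. Lemma \ref{centraliser} is similar in
spirit to \cite[Lemma 2.3]{AB}. What we add is the choice of $M$, and the
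observation that for this choice the orbit count can be applied to
(\ref{identity}).

\subsection{Standard facts}\label{facts}
For subgroups $V\leq U$, both normal in $G$, we write $C_G(U/V)$ for the kernel of
the conjugation action of $G$ on $U/V$. A pro-$p$ group $N$ is \emph{powerful} if
$[N,N]\leq\overline{N^p}$ for $p$ odd, or $[N,N]\leq\overline{N^4}$ for $p=2$.
The proof of Theorem A quotes only the following textbook results.

\begin{enumerate}[(F1)]
\item A compact $p$-adic analytic group is profinite and has an open normal
uniform pro-$p$ subgroup \cite[Corollary 8.34]{DDMS}.
\item A finitely generated pro-$p$ group is uniform if and only if it is
powerful and torsion free \cite[Theorem 4.5]{DDMS}.
\item If $N$ is uniform, the sets $N_n=\{x^{p^n}:x\in N\}$ are open
characteristic subgroups, and form a base of neighbourhoods of $1$. The map
$x\mapsto x^{p^n}$ is a bijection $N\to N_n$, and it induces a bijection
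$N/N_k\to N_n/N_{n+k}$ for every $k$
\cite[Proposition 1.16, Theorem 3.6, Lemma 4.10]{DDMS}.
\item If $N$ is uniform, $\Omega_N$ is a domain \cite[Corollary 7.25]{DDMS}.
\item If $Z$ is a central subgroup of finite index $m$ in a group $K$, then
$x\mapsto x^m$ is a homomorphism $K\to Z$, namely the transfer
\cite[10.1.3]{Rob}.
\end{enumerate}

\section{Primeness and semiprimeness of $\Omega_G$}

\subsection{Uniform subgroups}\label{centraliser}
Throughout, $G$ is a compact $p$-adic analytic group. The hypothesis
$\Delta^+(G)=1$ enters only through the following lemma.

\begin{lem}
If $\Delta^+(G)=1$, then $G$ has an open normal uniform subgroup $N$ with
$C_G(N)\leq N$.
\end{lem}

\begin{proof}
Take an open normal uniform subgroup $L$, and let $K=C_G(L)$, a closed normal
subgroup of $G$. Then $Z=K\cap L$ is central in $K$, of finite index $m$ say. By
(F5), $x\mapsto x^m$ is a continuous homomorphism $K\to Z$. Its kernel is normal
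in $G$, and is finite because it meets the torsion-free group $L$ trivially. So
the kernel is trivial and $K$ embeds in $Z$. In particular, $K$ is a torsion-free
abelian pro-$p$ group.

Put $N=LK$. This is an open normal pro-$p$ subgroup of $G$, and
$C_G(N)\leq K\leq N$. It is finitely generated since $L$ is, and powerful since
$[N,N]=[L,L]$. By (F2) it remains to show that $N$ has no element of order $p$.
Suppose that $(xy)^p=1$ with $x\in L$ and $y\in K$. Then $x^p=y^{-p}$ centralises
$L$, so $(g^{-1}xg)^p=x^p$ for all $g\in L$. As $p$th roots in $L$ are unique by
(F3), we get $x\in K$. Hence $xy\in K$, and so $xy=1$.
\end{proof}

\subsection{Centralisers of small sections}\label{sections}
We can now construct the subgroup described in (\ref{method}).

\begin{lem}
If $\Delta^+(G)=1$, then $G$ has an open normal subgroup $M$ such that
\begin{enumerate}[{(}a{)}]
\item $\Omega_M$ is a domain;
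\item every neighbourhood of $1$ contains open normal subgroups $V\leq U$ of $G$
for which $U/V$ is a $p$-group and $C_G(U/V)=M$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $N$ from Lemma \ref{centraliser}. The groups $C_G(N/N_k)$ form a descending
chain of open normal subgroups of $G$, whose intersection is $C_G(N)\leq N$. Since
$G\setminus N$ is compact, there is a $k$ for which
\[
M:=C_G(N/N_k)\leq N.
\]
Then $\Omega_M$ is a subring of $\Omega_N$, and (a) follows from (F4). The
bijection $N/N_k\to N_n/N_{n+k}$ of (F3) commutes with conjugation by $G$.
Therefore $C_G(N_n/N_{n+k})=M$ for every $n$, which gives (b).
\end{proof}

\subsection{The orbit count}\label{count}
If $M$ is an open normal subgroup of $G$, then
\[
\Omega_G=\bigoplus_{Mt\,\in\, G/M}\Omega_M t,
\]
and each summand is stable under left and right multiplication by $\Omega_M$. We
call the projections of an element to these summands its \emph{components}.

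\begin{prop}
Let $M$ be an open normal subgroup of $G$ satisfying \textup{(a)} and
\textup{(b)}. Then $I\cap\Omega_M\neq0$ for every non-zero two-sided ideal $I$ of
$\Omega_G$.
\end{prop}

\begin{proof}
Choose $0\neq a\in I$ with as few non-zero components as possible. After
multiplying $a$ by an element of $G$, we may assume that its component $u$ in
$\Omega_M$ is non-zero. For $g\in M$, the element $uga-agu$ of $I$ has zero
component wherever $a$ does, and its component in $\Omega_M$ is $ugu-ugu=0$. By
minimality,
\begin{equation}\label{identity}
uga=agu\qquad\text{for all }g\in M.
\end{equation}
Put $y=ua=au\in I$. Its component in $\Omega_M$ is $u^2$, so $y\neq0$ by (a). We
shall show that $y\in\Omega_M$.

Take $V\leq U\leq M$ as in (b), and use bars for images in $\Fp[G/V]$. Let
$g\in U$. Since $M$ centralises $U/V$ and $\bar u\in\Fp[M/V]$, the elements
$\bar g$ and $\bar u$ commute. Hence (\ref{identity}) gives
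\[
\bar g\bar y=\bar g\bar u\bar a=\bar u\bar g\bar a
=\bar a\bar g\bar u=\bar a\bar u\bar g=\bar y\bar g .
\]
Thus the coefficients of $\bar y$ are constant on the orbits of the $p$-group
$U/V$, acting on $G/V$ by conjugation.

Now let $t\in G\setminus M$. The coset $tU/V$ is a union of such orbits, because
$U$ is normal in $G$. It contains no fixed point, because the set of fixed points
is $M/V$ and $tU\cap M=\emptyset$. So every orbit in this coset has length
divisible by $p$, and the coefficients of $\bar y$ on the coset add up to zero.
But their sum is the coefficient of $tU$ in the image of $y$ in $\Fp[G/U]$. That
image therefore lies in $\Fp[M/U]$. Since $U$ can be taken arbitrarily small,
$y\in\Omega_M$.
\end{proof}

\subsection{Proof of Theorem A}\label{proofA}
Suppose that $\Delta^+(G)=1$, and take $M$ from Lemma \ref{sections}. By
Proposition \ref{count}, any two non-zero ideals of $\Omega_G$ contain non-zero
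elements of the domain $\Omega_M$, so their product is non-zero. Thus $\Omega_G$
is prime.

Conversely, suppose that $1\neq f\in\Delta^+(G)$. The sum $e$ of the elements of
$\Delta^+(G)$ is non-zero and central, and $(f-1)e=0$. Hence
$(f-1)\,\Omega_G\,e=0$, and $\Omega_G$ is not prime. \qed

\subsection{Proof of Theorem B}\label{proofB}
The central element $e$ of (\ref{proofA}) satisfies $e^2=|\Delta^+(G)|\,e$. This
proves (i)$\Rightarrow$(v) and, with $P$ in place of $G$, also
(ii)$\Rightarrow$(iv). Theorem A gives (iv)$\Rightarrow$(iii), and
(iii)$\Rightarrow$(ii) is trivial.

Let $N$ be an open normal uniform subgroup of $G$. Then $N\leq P$, so $P$ has
finite index and $\Delta^+(P)$ has only finitely many conjugates in $G$. By
Dietzmann's lemma, a finite conjugation-invariant set of elements of finite order
generates a finite normal subgroup \cite[14.5.7]{Rob}. So the $p$-group
$\Delta^+(P)$ lies in $\Delta^+(G)$, which proves (v)$\Rightarrow$(iv).

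The remaining implication (iii)$\Rightarrow$(i) is Maschke's argument. The domain
$\Omega_N$ is Noetherian \cite[Corollary 7.25]{DDMS}, so it has a skew field of
fractions $D$. Its non-zero elements form an Ore set of regular elements in both
$\Omega_P$ and $\Omega_G$, and the localisations are the Artinian rings
$Q_P=D*(P/N)$ and $Q_G=D*(G/N)$ \cite[Lemma 37.7]{Pas}. By (iii), $Q_P$ is prime,
hence simple Artinian. For any right ideal $W$ of $Q_G$ there is therefore a
projection $\pi:Q_G\to W$ of right $Q_P$-modules. Since $p\nmid|G:P|$, we can
average over the right cosets of $P$:
\[
x\longmapsto\frac{1}{|G:P|}\sum_{Pt}\pi(xt^{-1})\,t .
\]
This is a projection onto $W$ which commutes with right multiplication by $G$ and
by $D$, and so by $Q_G$. Thus $Q_G$ is semisimple. An order in a semisimple
Artinian ring is semiprime, by Goldie's theorem \cite[Theorem 2.3.6]{MCR}, and (i)
follows. \qed

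\section{Passing to $\Lambda_G$}

\subsection{Primeness}\label{lambda}
The usual reduction modulo $p$ recovers \cite[Theorem F(ii)]{AB}.

\begin{cor}
The ring $\Lambda_G$ is prime if and only if $\Delta^+(G)=1$.
\end{cor}

\begin{proof}
Necessity is proved as in (\ref{proofA}). For sufficiency, suppose that
$a\Lambda_Gb=0$ with $a,b\neq0$. The ring $\Lambda_G$ has no $p$-torsion and
$\bigcap_n p^n\Lambda_G=0$. After dividing $a$ and $b$ by powers of $p$, we may
therefore assume that both have non-zero image in
$\Lambda_G/p\Lambda_G=\Omega_G$. Then $\Omega_G$ is not prime, so
$\Delta^+(G)\neq1$ by Theorem A.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ard1} K. Ardakov, \emph{The centre of completed group algebras of
pro-$p$ groups}, Doc. Math. \textbf{9} (2004), 599--606.

\bibitem{Ard2} K. Ardakov, \emph{Localisation at augmentation ideals in Iwasawa
algebras}, Glasgow Math. J. \textbf{48} (2006), 251--267.

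\bibitem{AB} K. Ardakov and K. A. Brown, \emph{Primeness, semiprimeness and
localisation in Iwasawa algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007),
1499--1515; arXiv:math/0412401.

\bibitem{AW} K. Ardakov and S. Wadsley, \emph{Characteristic elements for
$p$-torsion Iwasawa modules}, J. Algebraic Geom. \textbf{15} (2006), 339--377.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal,
\emph{Analytic pro-$p$ groups}, 2nd edition, Cambridge University Press, 1999.

\bibitem{FM} J. W. Fisher and S. Montgomery, \emph{Semiprime skew group rings},
J. Algebra \textbf{52} (1978), 241--247.

\bibitem{L} M. Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES
\textbf{26} (1965), 389--603.

\bibitem{MCR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian
rings}, revised edition, American Mathematical Society, 2001.

\bibitem{Pas} D. S. Passman, \emph{Infinite crossed products}, Academic Press,
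1989.

\bibitem{Rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd
edition, Springer, 1996.

\bibitem{Woods} W. Woods, \emph{Maximal prime homomorphic images of mod-$p$
Iwasawa algebras}, arXiv:1608.07755.

\end{thebibliography}

\end{document}
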